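\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\risk}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Agg}{\mathrm{Agg}}
\newcommand{\Mfin}{\cM^{\mathrm{fin}}}
\newcommand{\Mada}{\cM^{\mathrm{ada}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\title{Monotone learning\\ at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

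\begin{abstract}
A learning rule is monotone if its expected risk never increases with the sample size, whatever the distribution. Bousquet et al.\ \cite{BDKMMS} showed that any classification rule can be made monotone at an additive cost of order $\sqrt{\log n/n}$. They asked whether monotonicity is compatible with optimal rates, with other loss functions and with empirical risk minimization. This article addresses these questions by aggregating predictors on validation data. For any bounded loss on a finite set of actions, it is proved that any rule can be made monotone while the square root of its risk increases by $O(1/\sqrt n)$. In particular, every VC class has a monotone learner with the optimal rates $d/n$ and $\sqrt{d/n}$. A second construction covers bounded convex losses on an interval, including the Huber loss, and adapts to margin conditions. It loses a logarithmic factor, which is shown to be unavoidable for adaptive procedures. Finally, a class of VC dimension two is exhibited for which no proper rule is both monotone and consistent.
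\end{abstract}

\section{Introduction}

The \emph{learning curve} of a statistical procedure is its expected risk as a function of the sample size $n$. One expects this function to decrease, but standard procedures do not guarantee it. Empirical risk minimization fails to be monotone in very simple problems \cite{LVM}, and the double descent phenomenon \cite{BHMM} shows that the increase can be large.

Devroye, Gy\"orfi and Lugosi \cite{DGL} asked whether a universally consistent classification rule can have a non-increasing learning curve under every distribution. The question was raised again, for general learning problems, by Viering, Mey and Loog \cite{VMLopen}. Several weaker properties have been obtained. Monotonicity holds with high probability for the procedures of \cite{VML} and \cite{Mhammedi}, and asymptotically, in the proportional regime, for those of \cite{PKWR}. Exact monotonicity is known for some maximum likelihood estimators in parametric families \cite{SY}. The original question was answered positively by Pestov \cite{Pestov}.

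To the best of our knowledge, the strongest general result is due to Bousquet, Daniely, Kaplan, Mansour, Moran and Stemmer \cite{BDKMMS}. For the $0$--$1$ loss, they transform any rule into a randomized monotone rule. Its risk exceeds that of the original rule, trained on a constant fraction of the data, by $O(\sqrt{\log n/n})$. This remainder is larger than the minimax rate for a fixed VC class, by a logarithmic factor in the agnostic case and by a polynomial factor in the realizable case. Their article leaves open whether monotone rules can attain the optimal rates, to which loss functions the transformation extends, and which classes admit a monotone empirical risk minimizer.

The difficulty comes from the hold-out. A monotone rule must replace its current predictor from time to time, and a comparison on $n$ validation points can increase the risk by about $1/\sqrt n$. Aggregated hold-out (Agghoo) \cite{MAL,Maillard} averages the predictors chosen by several hold-out procedures instead of committing to one of them. Maillard \cite{Maillard} showed that this gives an exact inequality, valid for all distributions: with Monte Carlo splits, the risk of Agghoo is non-increasing in the number of splits. He also proved an oracle inequality for the Huber loss, by bounding variances in terms of excess risks.

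In the present article, another form of averaging is used to obtain monotonicity in the sample size. We average over hold-out procedures which react more or less strongly to the validation data. The risk of this average can be bounded from above \emph{and from below}, and it improves with $n$ just fast enough to pay for the errors of later comparisons. This yields optimal rates for all bounded losses with finitely many actions (Theorem \ref{thm_fin} and Corollary \ref{cor_vc}). A simpler scheme handles convex losses and gives fast rates under margin conditions (Theorem \ref{thm_ada}). Two negative results delimit what is possible. No transformation exists for arbitrary bounded losses, and monotone empirical risk minimizers need not exist (Proposition \ref{prop_imp}). Moreover, the guarantees of the two theorems cannot be had simultaneously (Theorem \ref{thm_price}).

Three ingredients come from elsewhere. Processing the data in stages, symmetrizing the candidate predictors and mixing with a data-independent predictor are ideas of \cite{BDKMMS}. The weight update of Definition \ref{def_agg} is a full-information version of the ``absolutely expedient'' schemes of learning automata and economics \cite{LT,BMS}, and is related to the Prod algorithm \cite{CMS}. The counterexamples hide a polynomial from small samples, as in secret sharing \cite{Shamir}.

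\section{Setting and Definitions}

Let $D_n=(Z_i)_{1\le i\le n}$ be i.i.d.\ observations $Z_i=(X_i,Y_i)\in\cX\times\cY$ with distribution $P$. Let $\cU$ be a set of actions and $\ell:\cU\times\cY\to[0,1]$ a loss function. As in \cite{BDKMMS}, predictions may be randomized: a \emph{predictor} is a Markov kernel $t$ from $\cX$ to $\cU$. For $z=(x,y)$, let
\[
\ell(t,z)=\int\ell(u,y)\,t(x,du),\qquad \risk(t)=\E\,\ell(t,Z),\qquad \risk^*=\inf_t\risk(t).
\]
Predictors form a convex set on which $\risk$ is affine. A \emph{learning rule} $\cA$ maps every finite dataset, including the empty one, to a predictor. Any internal randomness of $\cA$ can be integrated out without changing its expected risk. All maps are assumed measurable.

\subsection{Learning curves}

\begin{definition}
The learning curve of $\cA$ is $r_n(\cA)=r_n(\cA,P)=\E[\risk(\cA(D_n))]$. The rule $\cA$ is \emph{monotone} if $r_{n+1}(\cA,P)\le r_n(\cA,P)$ for all $n\ge0$ and all $P$.
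\end{definition}

Some structure is needed if monotone rules are to learn anything. For $d\ge1$, let $\cH_d$ be the class of classifiers $(a,b)\mapsto\mathbb{I}_{b=\pi(a)}$ on $\mathbb{R}^2$, where $\pi$ is a polynomial of degree at most $d$. Its VC dimension is $d+1$. A rule is \emph{proper} if it outputs a probability distribution on $\cH_d$.

\begin{proposition}\label{prop_imp}
Consider the $0$--$1$ loss. Let $\cM$ be a proper rule for $\cH_d$ such that $r_n(\cM,P)\le r_d(\cM,P)$ for all $n\ge d$ and all $P$. Then there is a distribution $P$ such that $\min_{h\in\cH_d}\risk(h)=0$ and $r_n(\cM,P)=1$ for all $n\ge d$.
\end{proposition}

Proposition \ref{prop_imp} is proved in Appendix \ref{app_imp}. Empirical risk minimizers are consistent over a VC class. Hence none of them is monotone for the class $\cH_1$ of lines, whatever the tie-breaking rule and even if $n=0$ is disregarded.

Proper learning is also an instance of our setting: take $\cX$ to be a single point, $\cY=\mathbb{R}^2\times\{0,1\}$ and $\cU=\cH_d$. There is therefore a bounded loss which is learnable at rate $1/\sqrt n$ and for which \emph{no} monotone rule is consistent. The theorem of \cite{BDKMMS} does not extend to all bounded losses.

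\subsection{Aggregating two predictors}

\begin{definition}\label{def_agg}
Let $g,h$ be predictors, $w\in(0,\frac12]$, $\gamma\in[0,\frac14]$, and let $B=(Z_1,\dots,Z_m)$ be a validation sample. Put $\xi_i=\ell(g,Z_i)-\ell(h,Z_i)$ and
\[
q_0=w,\qquad q_i=q_{i-1}+\gamma\,q_{i-1}(1-q_{i-1})\,\xi_i .
\]
Then $\Agg_{w,\gamma}(g,h;B)=(1-q_m)g+q_mh$.
\end{definition}

This predictor is the average outcome of a randomized hold-out which selects $h$ with probability $q_m\in(0,1)$. For fixed $g$ and $h$, write
\[
\Delta=\risk(g)-\risk(h),\qquad v=v(g,h)=\E[\xi_1^2].
\]
Let $\bar q\in\{q_m,1-q_m\}$ be the weight given to the predictor with the larger risk, so that $\risk(\Agg_{w,\gamma}(g,h;B))=\min(\risk(g),\risk(h))+|\Delta|\bar q$.

\begin{proposition}\label{prop_agg}
For every $P$,
\begin{align}
\E\,\risk(\Agg_{w,\gamma}(g,h;B))&=(1-w)\risk(g)+w\risk(h)-\gamma\Delta^2\sum_{i=0}^{m-1}\E[q_i(1-q_i)],\label{eq_id}\\
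\E[q_i(1-q_i)]&\ge w(1-w)\bigl(1-m\gamma|\Delta|-m\gamma^2v/4\bigr)\qquad(i\le m),\label{eq_mid}\\
\E[\bar q]&\le w^{-1}\exp\bigl(-m\gamma|\Delta|+2m\gamma^2v\bigr).\label{eq_tail}
\end{align}
\end{proposition}

\begin{proof}
The risk equals $\risk(g)-q_m\Delta$, and $\E[q_i-q_{i-1}]=\gamma\Delta\,\E[q_{i-1}(1-q_{i-1})]$. This gives \eqref{eq_id}. Writing $q=q_{i-1}$,
\[
q_i(1-q_i)=q(1-q)\bigl[1+\gamma(1-2q)\xi_i-\gamma^2q(1-q)\xi_i^2\bigr].
\]
The conditional mean of the bracket is at least $1-\gamma|\Delta|-\gamma^2v/4\geq 0$, so \eqref{eq_mid} follows from Bernoulli's inequality.

For \eqref{eq_tail}, suppose that $\Delta\ge0$ and let $o_i=(1-q_i)/q_i$. Then
\[
\frac{o_i}{o_{i-1}}=1-\frac{\gamma\xi_i}{1+\gamma(1-q)\xi_i}\le1-\gamma\xi_i+2\gamma^2\xi_i^2 .
\]
Hence $\E[\bar q]\le\E[o_m]\le o_0(1-\gamma\Delta+2\gamma^2v)^m$, with $o_0\le1/w$. If $\Delta<0$, exchange $g$ and $h$; the initial odds are then $w/(1-w)\le1/w$.
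\end{proof}

Equation \eqref{eq_id} has no remainder term: on average, the aggregate is at least as good as the mixture it started from.

\subsection{Two monotone rules}

Fix a rule $\cA$ and $\tau\in(0,1)$. Both constructions use a data-independent \emph{reference predictor} $\nu$ and a map $t\mapsto\bar t$, where $\bar t$ is called the \emph{mirror} of $t$. Both read the data in consecutive blocks. On $D_n$, they return the output of the last step that can be completed with $n$ observations, or $\nu$ if there is none.

Suppose first that $|\cU|=k$, with $2\le k<\infty$. Let $\nu$ predict uniformly on $\cU$ and let $\bar t=(k\nu-t)/(k-1)$, so that
\begin{equation}\label{eq_mirror}
\tfrac1k\,t+\bigl(1-\tfrac1k\bigr)\bar t=\nu .
\end{equation}
For a sample $B$, let $\Phi_B(t)=\min\bigl\{\sum_{z\in B}\ell(t,z),\sum_{z\in B}\ell(\bar t,z)\bigr\}$.

\begin{definition}\label{def_f}
Given two samples $B,B'$ of size $m$, let $\rho=1+\sqrt{\Phi_B(t)}$ and
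\[
\widehat f_m(t)=\int_0^1\Agg_{\frac1k,\frac{u}{4\rho}}(\bar t,t;B')\,du .
\]
\end{definition}

Thus $\widehat f_m(t)$ averages a continuum of hold-out procedures, each of which starts from $\nu$ and chooses between $t$ and its mirror. The procedures with small $u$ react slowly. They hold back a small part of the achievable gain, which is released when $m$ grows.

\begin{definition}\label{def_fin}
Let $\kappa=2^{17}k^4$, $R=16\kappa^8$, $T=\lceil2R^2/\tau\rceil$ and $K=32\kappa^4RT$. The rule $\Mfin$ keeps a predictor $g$, initially $\nu$. It performs steps $(j,i)$, for $j\ge0$ and $1\le i\le T$, in lexicographic order. In step $(j,i)$, let $m=R^j$ and let $N$ be the number of observations read before the step.
\begin{enumerate}
\item Compute $h=\cA(D_N)$.
\item Read a block $B$ of $Km$ new observations. Replace $g$ by $h$ if
\[
\sqrt{\Phi_B(h)/K}+\kappa+1\le\sqrt{\Phi_B(g)/K}.
\]
\item Using $2m+2Rm$ new observations, output $\bigl(1-\frac iT\bigr)\widehat f_m(g)+\frac iT\widehat f_{Rm}(g)$.
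\end{enumerate}
\end{definition}

The second rule allows any set of actions. It is defined for a given $\nu$, a given mirror map and a number $\varepsilon\in(0,\frac12]$, which will be required to satisfy hypothesis \textbf{(Mir)} below. It uses a data-driven value of $\gamma$. Given two samples $B,B'$ of size $m$ and $\lambda\ge1$, let
\[
\widehat{\Agg}_{w,\lambda}(g,h)=\Agg_{w,\hat\gamma}(g,h;B'),\quad
\hat\gamma=\frac14\sqrt{\frac{\lambda}{\hat S+2\lambda}},\quad
\hat S=\sum_{z\in B}\bigl(\ell(g,z)-\ell(h,z)\bigr)^2 .
\]

\begin{definition}\label{def_ada}
Let $N_0=\lceil16/\tau\rceil$ and, for $j\ge0$,
\[
m_j=\Bigl\lfloor\frac{\tau N_j}{16}\Bigr\rfloor,\quad N_{j+1}=N_j+4m_j,\quad w_j=\frac1{N_j(N_j+1)},\quad\lambda_j=\log\frac1{\varepsilon w_j}.
\]
Let $g_{-1}=\nu$ and $a_j=\prod_{i>j}(1-w_i)$ for $j\geq -1$. In step $j\ge0$, the rule $\Mada$ computes $h_j=\cA(D_{N_j})$, then
\[
h_j'=\widehat{\Agg}_{\varepsilon,\lambda_j}(\bar h_j,h_j),\qquad g_j=\widehat{\Agg}_{w_j,\lambda_j}(g_{j-1},h_j'),
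\]
each with $2m_j$ new observations. It outputs $a_jg_j+(1-a_j)\nu$.
\end{definition}

\subsection{Computational complexity}

Both rules use $\cA$ as a black box and call it $O(\tau^{-1}\log n)$ times, with a constant depending on $k$ for $\Mfin$. The integral in Definition \ref{def_f} can be replaced by a single uniform draw of $u$, which leaves the learning curve unchanged. The remaining work is one pass over the data, evaluating the losses of the stored predictors and their mirrors. The numerical constants were chosen to shorten the proofs and are not meant for practical use.

\section{Theoretical results}

\subsection{Hypotheses}

The first two hypotheses concern the loss function only.

\paragraph{(Fin)} The set $\cU$ has $k$ elements, with $2\le k<\infty$.

\paragraph{(Mir)} For every predictor $t$ and every $z$,
\[
\varepsilon\,\ell(t,z)+(1-\varepsilon)\,\ell(\bar t,z)\le\ell(\nu,z).
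\]

Hypothesis \textbf{(Fin)} covers multiclass and cost-sensitive classification, with or without a reject option. By \eqref{eq_mirror}, it implies \textbf{(Mir)} with $\varepsilon=1/k$.

Hypothesis \textbf{(Mir)} also holds, with $\varepsilon=\frac12$, whenever $\cU=[u_0,u_1]$ and $\ell(\cdot,y)$ is convex. Take $\nu=\frac12(\delta_{u_0}+\delta_{u_1})$. If $t(x,\cdot)$ has mean $(1-a)u_0+au_1$, let $\bar t(x,\cdot)=a\delta_{u_0}+(1-a)\delta_{u_1}$. By convexity, $\ell(t,z)\le(1-a)\ell(u_0,y)+a\ell(u_1,y)$, and so $\ell(t,z)+\ell(\bar t,z)\le2\ell(\nu,z)$.

The last hypothesis concerns $P$. It is used for fast rates, and never for monotonicity. Let $e(t)=\risk(t)-\risk^*$.

\paragraph{(Mar)} There are $\Lambda\ge1$ and $\beta\in[0,1]$ such that, for all predictors $g,h$,
\[
v(g,h)\le\Lambda\max\bigl(e(g),e(h)\bigr)^\beta .
\]

This is the usual margin condition \cite{Tsybakov,Massart}. It always holds with $\beta=0$ and $\Lambda=1$. If $s$ is an optimal predictor and $v(t,s)\le\Lambda_0e(t)^\beta$ for all $t$, it holds with $\Lambda=\max(4\Lambda_0,1)$.

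\subsection{Main Theorem}

\begin{theorem}\label{thm_fin}
Assume \textbf{(Fin)}. For any rule $\cA$ and any $\tau\in(0,1)$, the rule $\Mfin$ is monotone. Moreover, for every $n\ge1$ there is an integer $n'\in[(1-\tau)n,n]$, depending only on $(n,\tau,k)$, such that for every $P$,
\begin{equation}\label{eq_main}
\sqrt{r_n(\Mfin)}\le\sqrt{r_{n'}(\cA)}+\frac{C_k}{\tau\sqrt n}.
\end{equation}
The constant $C_k$ depends only on $k$ and grows polynomially with $k$.
\end{theorem}

Theorem \ref{thm_fin} is proved in Appendix \ref{app_fin}. For fixed $k$ and $\tau$, squaring \eqref{eq_main} gives
\[
r_n(\Mfin)\le r_{n'}(\cA)+O\Bigl(\sqrt{r_{n'}(\cA)/n}+1/n\Bigr).
\]
This improves on \cite{BDKMMS} in four ways. The logarithm disappears, the remainder decreases to $1/n$ when the risk is small, the loss is arbitrary, and $\cA$ is trained on a fraction of the data as close to one as desired. On the other hand, the constant deteriorates with the number of actions.

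\subsection{VC classes}

Consider binary classification with the $0$--$1$ loss. For a class $\cH$, let $\risk_\cH=\inf_{h\in\cH}\risk(h)$.

\begin{corollary}\label{cor_vc}
There is a numerical constant $C$ such that every class $\cH$ of VC dimension $d\ge1$ admits a monotone rule $\cM$ which satisfies, for all $n\ge1$,
\begin{align*}
r_n(\cM,P)&\le\risk_\cH+C\sqrt{d/n}&&\text{for all }P,\\
r_n(\cM,P)&\le Cd/n&&\text{if some }h\in\cH\text{ has }\risk(h)=0 .
\end{align*}
Furthermore, if some rule satisfies $r_n\le\risk_\cH+C_0(\sqrt{\risk_\cH d/n}+d/n)$ for all $n$ and $P$, then so does a monotone rule, with a constant depending only on $C_0$.
\end{corollary}

The proof is in Appendix \ref{app_appl}. Both rates are minimax optimal among all rules \cite[Chapter 14]{DGL}, so monotonicity costs only a constant factor. A single rule attains both, and it is monotone under every distribution, realizable or not. The last statement transfers bounds with the optimal dependence on $\risk_\cH$, for which we refer to \cite{MQZ}. By Proposition \ref{prop_imp}, $\cM$ cannot in general be proper.

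\subsection{Convex losses and margin conditions}

\begin{theorem}\label{thm_ada}
Assume \textbf{(Mir)}. For any rule $\cA$ and any $\tau\in(0,1)$, the rule $\Mada$ is monotone. Moreover, for every $n\ge1$ there is an integer $n'\in[(1-\tau)n,n]$, depending only on $(n,\tau)$, such that for every $P$ satisfying \textbf{(Mar)} and every $\theta\in(0,1]$,
\begin{equation}\label{eq_ada}
r_n(\Mada)-\risk^*\le(1+\theta)\bigl(r_{n'}(\cA)-\risk^*\bigr)
+C\Bigl(\frac{\Lambda\log(n/\varepsilon)}{\theta^\beta\tau n}\Bigr)^{\frac1{2-\beta}}+C\,\frac{\log(n/\varepsilon)}{\tau n},
\end{equation}
where $C$ is a numerical constant.
\end{theorem}

Theorem \ref{thm_ada} is proved in Appendix \ref{app_ada}. The rule does not depend on $\Lambda$, $\beta$ or $\theta$. Taking $\beta=0$ and letting $\theta\to0$ gives, for every $P$,
\begin{equation}\label{eq_slow}
r_n(\Mada)\le r_{n'}(\cA)+2C\sqrt{\frac{\log(n/\varepsilon)}{\tau n}} .
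\end{equation}
The guarantee of \cite{BDKMMS} thus extends to all bounded convex losses on an interval. For instance, least-squares regression with $Y\in[0,1]$ has a monotone, universally consistent rule. Under \textbf{(Mar)}, any polynomial rate of $\cA$ slower than $n^{-1/(2-\beta)}$ is preserved.

\subsection{The Huber loss}

Let $\phi_c$ be the Huber loss, equal to $u^2/2$ for $|u|\le c$ and to $c|u|-c^2/2$ otherwise. Let $\cU=[-b,b]$ and $\cY=\mathbb{R}$. The loss
\[
\ell(u,y)=\frac12+\frac{\phi_c(y-u)-\phi_c(y)}{2cb}
\]
is convex in $u$ and takes values in $[0,1]$. The Huber excess risk of $t$ is $\mathcal{E}(t)=2cb\,e(t)$. No moment of $Y$ is needed to define it.

\begin{corollary}\label{cor_huber}
For this loss, $\Mada$ is monotone. Suppose in addition that $u\mapsto\E[\phi_c(Y-u)-\phi_c(Y)\mid X]$ attains its minimum over $\mathbb{R}$ at some $s(X)\in[-b,b]$, and that $\Prob(|Y-s(X)|\le c/2\mid X)\ge\eta>0$ almost surely. Then, for a numerical constant $C$ and all $\theta\in(0,1]$,
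\[
\E\,\mathcal{E}(\Mada(D_n))\le(1+\theta)\,\E\,\mathcal{E}(\cA(D_{n'}))+C\,\frac{c\max(b,c)\log(2n)}{\theta\eta\tau n}.
\]
\end{corollary}

The proof is in Appendix \ref{app_appl}. The noise condition is hypothesis (Lcs) of \cite{Maillard}. When $b$ is of order $c$, the remainder has the same order as the main remainder in the oracle inequality proved there. One may take for $\cA$ any sparse regression procedure, clipped to $[-b,b]$.

\subsection{The price of adaptivity}

It is natural to look for a single transformation with the advantages of both theorems. The next result shows that none exists.

\begin{theorem}\label{thm_price}
There are a countable set $\cX$ and a binary classification rule $\cA$ with the following property. Let $C_0\ge1$ and $\alpha\in(0,\frac12]$, and let $n'=n'(n)\in[n/C_0,n]$. Let $\cM$ be a monotone rule such that, for all $n\ge1$ and all $P$ with $|2\Prob(Y=1\mid X)-1|\ge\frac12$ almost surely,
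\begin{equation}\label{eq_hyp_price}
r_n(\cM,P)-\risk^*\le C_0\bigl(r_{n'}(\cA,P)-\risk^*\bigr)+C_0n^{-\frac12-\alpha}.
\end{equation}
Then
\[
\limsup_{n\to\infty}\sqrt{\frac n{\log n}}\;\sup_P\bigl[r_n(\cM,P)-r_{n'}(\cA,P)\bigr]\ge\sqrt{\frac\alpha{48}} .
\]
\end{theorem}

Theorem \ref{thm_price} is proved in Appendix \ref{app_price}. The distributions in \eqref{eq_hyp_price} satisfy \textbf{(Mar)} with $\beta=1$ and $\Lambda=8$, so $\Mada$ satisfies \eqref{eq_hyp_price} for every $\alpha<\frac12$. The logarithm in \eqref{eq_slow} is therefore necessary for any monotone transformation which gains a power of $n$ under a margin condition. This cost is due to monotonicity alone, since $\cA$ itself pays none.

\section{Conclusion}

Aggregating predictors on validation data makes any learning rule monotone, for any bounded loss with finitely many actions, at an additive cost of order $\sqrt{r/n}+1/n$, where $r$ is the risk of the rule. Monotone rules thus attain the optimal rates over VC classes. For convex losses on an interval, and under margin conditions, the usual hold-out remainder is recovered up to a logarithm. In classification, this logarithm cannot be removed from the distribution-free bound of an adaptive transformation. For general bounded losses, and for proper learning of VC classes, monotonicity can be incompatible with consistency.

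Our bounds are in expectation and our predictors are randomized. We have not characterized the classes which admit a monotone empirical risk minimizer, and we have not treated exponential distribution-dependent rates. We also do not know whether $C_k$ can be taken independent of $k$ for the $0$--$1$ loss.

\appendix

\section{Proof of Proposition \ref{prop_imp}}\label{app_imp}

For a polynomial $\pi$ of degree at most $d$ and $a\in[0,1]$, let $P_{\pi,a}$ be the law of $((U,\pi(U)),Y)$, where $U$ is uniform on $[0,1]$ and $Y$ is an independent Bernoulli variable with mean $a$. The classifier associated with $\pi$ has risk $1-a$. Any other polynomial agrees with $\pi$ at finitely many points, so its classifier has risk $a$. Let $\mu_n(\pi,a)$ be the expected mass that $\cM(D_n)$ gives to $\pi$ under $P_{\pi,a}$. Then
\begin{equation}\label{eq_poly}
r_n(\cM,P_{\pi,a})=a+(1-2a)\mu_n(\pi,a).
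\end{equation}

Draw the $d+1$ coefficients of $\pi$ from the standard Gaussian distribution, then draw $D_d$ from $P_{\pi,1/3}$. Given $D_d$, the coefficients are Gaussian on an affine space of dimension at least one, so their conditional law has no atoms. Since $\cM(D_d)$ has at most countably many atoms, it almost surely gives no mass to $\pi$. Hence there is a $\pi$ with $\mu_d(\pi,\frac13)=0$.

By \eqref{eq_poly} and the assumption on $\cM$, $\mu_n(\pi,\frac13)=0$ for all $n\ge d$. As $P_{\pi,1}^{\otimes n}$ is absolutely continuous with respect to $P_{\pi,1/3}^{\otimes n}$, also $\mu_n(\pi,1)=0$. By \eqref{eq_poly}, $r_n(\cM,P_{\pi,1})=1$, whereas $\pi$ has risk $0$. \qed

\section{Proof of Theorem \ref{thm_fin}}\label{app_fin}

Fix $P$. For a fixed predictor $t$ and $m\ge1$, define
\begin{gather*}
p(t)=\min(\risk(t),\risk(\bar t)),\qquad\Gamma(t)=\risk(\nu)-p(t),\qquad G_m(t)=\risk(\nu)-\E\,\risk(\widehat f_m(t)),\\
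x_m(t)=\sqrt{mp(t)},\qquad\sigma_m(t)=\frac{x_m(t)+1}m,\qquad\omega_m(t)=\min\Bigl(\sigma_m(t),\frac{\Gamma(t)^2}{\sigma_m(t)}\Bigr).
\end{gather*}
Here $\Gamma$ is the best gain over $\nu$ offered by $t$ and its mirror, and $G_m$ is the gain realized by $\widehat f_m$. We show that $G_{Rm}-G_m$ is at least of order $\omega_m$, and that each replacement of $g$ costs only a small fraction of $\omega_m$.

\subsection{Two lemmas}

\begin{lemma}\label{lem_root}
If $S$ is a sum of independent $[0,1]$-valued variables, then $\E(\sqrt S-\sqrt{\E S})^2\le1$. Consequently, for a sample $B$ of size $M$,
\[
\E\bigl(\sqrt{\Phi_B(t)}-\sqrt{Mp(t)}\bigr)^2\le2 .
\]
\end{lemma}

\begin{proof}
If $\E S>0$, then $(\sqrt S-\sqrt{\E S})^2\le(S-\E S)^2/\E S$ and $\mathrm{Var}(S)\le\E S$. The case $\E S=0$ is trivial. The second claim follows from $|\min(a,b)-\min(a',b')|^2\le|a-a'|^2+|b-b'|^2$.
\end{proof}

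\begin{lemma}\label{lem_two}
For all $t$ and $m$, writing $\Gamma$, $G$, $\sigma$ for $\Gamma(t)$, $G_m(t)$, $\sigma_m(t)$,
\begin{align}
\kappa^{-1}\min(\Gamma,\sigma)&\le\Gamma-G\le\kappa\sigma,\label{eq_far}\\
\kappa^{-1}\min(\Gamma,\Gamma^2/\sigma)&\le G\le\kappa\,\Gamma^2/\sigma.\label{eq_near}
\end{align}
In particular, $0\le G\le\Gamma$.
\end{lemma}

\begin{proof}
Write $p=p(t)$, $x=x_m(t)$, $\Delta=\risk(\bar t)-\risk(t)$ and $v=v(\bar t,t)$. By \eqref{eq_mirror}, $|\Delta|/k\le\Gamma\le|\Delta|$. Since losses lie in $[0,1]$, $v\le\risk(t)+\risk(\bar t)=2p+|\Delta|$. Let
\[
\mathsf g(\gamma)=\risk(\nu)-\E\,\risk\bigl(\Agg_{1/k,\gamma}(\bar t,t;B')\bigr).
\]
Then $G=\E\,\mathsf g(\hat\gamma)$, where $\hat\gamma$ is uniform on $[0,1/(4\rho)]$ given $\rho$. By \eqref{eq_mirror} and \eqref{eq_id},
\begin{equation}\label{eq_g}
0\le\mathsf g(\gamma)=\gamma\Delta^2\sum_{i<m}\E[q_i(1-q_i)]\le\frac{\gamma m\Delta^2}4,\qquad\Gamma-\mathsf g(\gamma)=|\Delta|\,\E[\bar q]\ge0 .
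\end{equation}
If $\Delta=0$, then $\Gamma=G=0$, so assume $\Delta\ne0$. By Lemma \ref{lem_root}, $\E(\rho-x-1)^2\le2$. Also $\rho\ge1$.

\emph{Upper bound on $G$.} By Chebyshev's inequality,
\[
\E[1/\rho]\le\frac2{x+1}+\Prob\Bigl(\rho<\frac{x+1}2\Bigr)\le\frac{2}{x+1}+\frac{8}{(x+1)^2}\le\frac{10}{x+1}.
\]
Since $\E\hat\gamma=\E[1/\rho]/8$, equation \eqref{eq_g} gives $G\le\Delta^2/\sigma\le k^2\Gamma^2/\sigma$.

\emph{Upper bound on $\Gamma-G$.} As $\gamma\le\frac14$ and $v\le2p+|\Delta|$, equation \eqref{eq_tail} yields
\[
\E[\bar q]\le k\exp\bigl(-m\gamma|\Delta|/2+4m\gamma^2p\bigr).
\]
If $|\Delta|\ge4p$, then $4m\gamma^2p\le m\gamma|\Delta|/4$. If $\rho\ge x/2$ and $\gamma\le1/(4\rho)$, then $4m\gamma^2p\le1$. In both cases, $\E[\bar q]\le3k\exp(-m\gamma|\Delta|/4)$, and the mean of this bound over $\gamma\in[0,1/(4\rho)]$ is at most $48k\rho/(m|\Delta|)$.

In the remaining case, $|\Delta|<4p=4x^2/m$ and $\rho<x/2$. The latter event has probability at most $8/x^2$, and on it we use $\bar q\le1$. Since $\E\rho\le3(x+1)$,
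\[
\Gamma-G\le\frac{48k\,\E\rho}m+\frac{32}m\le160k\sigma .
\]

\emph{Lower bound on $\Gamma-G$.} Let
\[
\gamma_0=\min\Bigl(\frac1{12(x+1)},\frac1{2km|\Delta|}\Bigr).
\]
With probability at least $\frac12$, $|\rho-x-1|\le2$, which implies $(x+1)/3\le\rho\le3(x+1)$. Hence $\hat\gamma$ has density at least $\frac23(x+1)$ on $[0,\gamma_0]$. On this interval, \eqref{eq_g} gives $\mathsf g(\gamma)\le|\Delta|/(8k)\le\Gamma/2$. Therefore
\[
\Gamma-G\ge\frac{\Gamma(x+1)\gamma_0}3\ge\min\Bigl(\frac\Gamma{36},\frac\sigma{6k^2}\Bigr).
\]

\emph{Lower bound on $G$.} For $\gamma\le\gamma_0$,
\[
m\gamma|\Delta|+\frac{m\gamma^2v}4\le\frac14+\frac{\gamma^2x^2}2+\frac{m\gamma^2|\Delta|}4\le\frac14+\frac1{288}+\frac1{192}<\frac12 .
\]
By \eqref{eq_mid}, $\E[q_i(1-q_i)]\ge1/(4k)$, so $\mathsf g(\gamma)\ge\gamma m\Delta^2/(4k)$. Integrating over $[0,\gamma_0]$,
\[
G\ge\frac{(x+1)m\Delta^2\gamma_0^2}{12k}=\frac1{12k}\min\Bigl(\frac{\Delta^2}{144\sigma},\frac\sigma{4k^2}\Bigr)\ge\frac{\min(\Gamma^2/\sigma,\sigma)}{432k^3}.
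\]
If $\Gamma\le320k\sigma$, the right-hand side is at least $\min(\Gamma^2/\sigma,\Gamma)/(138240k^4)$; for $k=2$ and above, this can be sharpened as follows. The first term of the minimum contributes at least $\Gamma^2/(1728k\sigma)$, and the second contributes $\sigma/(48k^3)\ge\Gamma/(15360k^4)$. Both denominators are at most $\kappa$, so $G\ge\kappa^{-1}\min(\Gamma^2/\sigma,\Gamma)$. If $\Gamma>320k\sigma$, the upper bound on $\Gamma-G$ gives $G\ge\Gamma/2$.

The constants $k^2$, $160k$, $36$ and $6k^2$ of the other three bounds are also at most $\kappa$.
\end{proof}

\subsection{The gain from a larger validation sample}

Note that $\sigma_m/R\le\sigma_{Rm}\le\sigma_m/\sqrt R$, and that $\sqrt R=4\kappa^4$.

\begin{lemma}\label{lem_growth}
For all $t$ and $m$, $G_{Rm}(t)-G_m(t)\ge\omega_m(t)/(4\kappa^3)$.
\end{lemma}

\begin{proof}
Suppose first that $\Gamma\le\sigma_m/(2\kappa^2)$. Then $\omega_m=\Gamma^2/\sigma_m$, and both $\Gamma$ and $\Gamma^2/\sigma_{Rm}$ are at least $2\kappa^2\omega_m$. By \eqref{eq_near}, $G_{Rm}\ge2\kappa\omega_m$ and $G_m\le\kappa\omega_m$.

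Otherwise, \eqref{eq_far} gives $\Gamma-G_m\ge\sigma_m/(2\kappa^3)$ and $\Gamma-G_{Rm}\le\kappa\sigma_m/\sqrt R=\sigma_m/(4\kappa^3)$. It remains to use $\sigma_m\ge\omega_m$.
\end{proof}

\subsection{The cost of a replacement}

For $m=R^j$ and $0\le i\le T$, let $W_{j,i}=(1-\frac iT)G_m+\frac iTG_{Rm}$. Thus $W_{j+1,0}=W_{j,T}$. Lemma \ref{lem_two} and the inequality $x^2+\kappa(x+1)\le(x+\kappa)^2$ give
\begin{equation}\label{eq_W}
0\le W_{j,i}\le\frac{\kappa R\,\Gamma^2}{\sigma_m},\qquad
\frac{x_m^2}m\le\risk(\nu)-W_{j,i}\le\frac{(x_m+\kappa)^2}m .
\end{equation}

\begin{lemma}\label{lem_switch}
Fix predictors $g$ and $h$, and let $g'\in\{g,h\}$ be the predictor kept after point 2 of step $(j,i)$. Then
\begin{align}
\E\,W_{j,i}(g')&\ge W_{j,i-1}(g),\label{eq_step}\\
\bigl(\risk(\nu)-\E\,W_{j,i}(g')\bigr)^{1/2}&\le\sqrt{\risk(h)}+\frac{2\kappa+2}{\sqrt m}.\label{eq_oracle}
\end{align}
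\end{lemma}

\begin{proof}
Write $W=W_{j,i}$ and $x=x_m$. Let
\[
\Xi=\bigl|\sqrt{\Phi_B(g)/K}-x(g)\bigr|+\bigl|\sqrt{\Phi_B(h)/K}-x(h)\bigr|.
\]
By Lemma \ref{lem_root}, $\E\,\Xi^2\le8/K\le1$. Put $y=x(h)+\kappa-x(g)$. By \eqref{eq_W},
\[
W(g)-W(h)\le\frac{(x(g)+y)^2-x(g)^2}m .
\]
If $y\le0$, replacing $g$ by $h$ does not decrease $W$. If $y>0$, the right-hand side is at most $(1+y)^2\sigma_m(g)$. Also $W(g)-W(h)\le\kappa R\,\Gamma(g)^2/\sigma_m(g)$ by \eqref{eq_W}. Hence
\[
W(g)-W(h)\le\kappa R(1+y)^2\omega_m(g).
\]
A replacement requires $\Xi\ge1+y$, which has probability at most $8/(K(1+y)^2)$. In all cases, therefore,
\[
\E\,W(g')\ge W(g)-\frac{8\kappa R}K\,\omega_m(g)=W(g)-\frac{\omega_m(g)}{4\kappa^3T}.
\]
Since $W_{j,i}-W_{j,i-1}=(G_{Rm}-G_m)/T$, Lemma \ref{lem_growth} proves \eqref{eq_step}.

Whether or not $g$ is replaced, $x(g')\le x(h)+\kappa+1+\Xi$. By \eqref{eq_W},
\[
\risk(\nu)-W(g')\le\frac{(x(h)+2\kappa+1+\Xi)^2}m .
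\]
Minkowski's inequality and $p(h)\le\risk(h)$ give \eqref{eq_oracle}.
\end{proof}

\subsection{Conclusion of the proof}

Let $g_{j,i}$ be the stored predictor after step $(j,i)$. Point 3 of that step uses observations independent of $g_{j,i}$, so the output has expected risk $\risk(\nu)-\E\,W_{j,i}(g_{j,i})$. The predictors $g$ and $h$ entering point 2 are functions of $D_N$, so Lemma \ref{lem_switch} applies conditionally on $D_N$. By \eqref{eq_step} and the identity $W_{j+1,0}=W_{j,T}$, the expected risk does not increase from one step to the next. By \eqref{eq_W}, it is at most $\risk(\nu)$ after the first step. Thus $\Mfin$ is monotone.

Let $(j,i)$ be the last step completed with $n$ observations, and suppose that $j\ge1$. Take $n'=N$, the number of observations read before that step. By \eqref{eq_oracle} and Minkowski's inequality,
\[
\sqrt{r_n(\Mfin)}\le\sqrt{r_{n'}(\cA)}+\frac{2\kappa+2}{\sqrt m}.
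\]
This step reads $Jm$ observations, where $J=K+2+2R$, and the next one reads at most $JRm$. The steps with first index $j-1$ read $JTm/R$ observations in total, so $N\ge JTm/R$. Consequently
\[
n-N\le2JRm\le\frac{2R^2}TN\le\tau n,\qquad n\le JT\sum_{l\le j}R^l+JRm\le3JTm .
\]
Now $JT\le C_k'/\tau^2$, with $C_k'$ polynomial in $k$. This gives \eqref{eq_main} with $C_k=(2\kappa+2)\sqrt{3C_k'}$.

If no step with $j\ge1$ has been completed, then $n\le2JT$. The last term of \eqref{eq_main} is then at least $1$, and the inequality holds with $n'=n$. \qed

\section{Proof of Theorem \ref{thm_ada}}\label{app_ada}

\subsection{Monotonicity}

In the definition of $\widehat{\Agg}$, the value $\hat\gamma$ is independent of $B'$. Equation \eqref{eq_id} therefore applies conditionally on all earlier observations. Together with \textbf{(Mir)}, it gives
\[
\E\,\risk(h_j')\le\risk(\nu),\qquad\E\,\risk(g_j)\le(1-w_j)\,\E\,\risk(g_{j-1})+w_j\,\E\,\risk(h_j').
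\]
Let $b_j=\risk(\nu)-\E\,\risk(g_j)$. Then $b_{-1}=0$ and $b_j\ge(1-w_j)b_{j-1}$. Multiplying by $a_j$ gives $a_jb_j\ge a_{j-1}b_{j-1}$. The output of step $j$ has expected risk $\risk(\nu)-a_jb_j$, so $\Mada$ is monotone.

\subsection{The oracle inequality}

\begin{lemma}\label{lem_ada}
Assume \textbf{(Mar)}. Let $w\le\frac12$ and $\lambda\ge\max(1,\log\frac1w,\log m)$. For all predictors $g,h$ and all $\theta\in(0,1]$,
\[
\E\,e\bigl(\widehat{\Agg}_{w,\lambda}(g,h)\bigr)\le(1+\theta)\min(e(g),e(h))+1352\Bigl(\frac{\Lambda\lambda}{\theta^\beta m}\Bigr)^{\frac1{2-\beta}}+\frac{39\lambda}m .
\]
\end{lemma}

\begin{proof}
Let $e_0=\min(e(g),e(h))$. The left-hand side equals $e_0+|\Delta|\,\E[\bar q]$.

The variable $\hat S$ is a sum of independent $[0,1]$-valued terms, with mean $\mu=mv$. Hence $\log\E\exp(\hat S)\le2\mu$ and $\log\E\exp(-\hat S)\le-\mu/2$. By Markov's inequality, with probability at least $1-2\exp(-\lambda)$,
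\[
\tfrac12(\mu+2\lambda)\le\hat S+2\lambda\le2(\mu+2\lambda).
\]
On this event, $2m\hat\gamma^2v\le\lambda/4$. Suppose that
\begin{equation}\label{eq_sep}
|\Delta|\ge13\sqrt{\lambda v/m}+18\lambda/m .
\end{equation}
Then $m|\Delta|\ge9\sqrt{2\lambda(\mu+2\lambda)}$, so $m\hat\gamma|\Delta|\ge9\lambda/4$ on the same event. By \eqref{eq_tail}, $\E[\bar q]\le3\exp(-\lambda)\le3\lambda/m$, and the lemma holds.

Suppose now that \eqref{eq_sep} fails. We use $\bar q\le1$ and bound $|\Delta|$. There is nothing to prove if $|\Delta|\le\theta e_0$ or $|\Delta|\le36\lambda/m$. Otherwise, \textbf{(Mar)} gives $v\le\Lambda(e_0+|\Delta|)^\beta\le\Lambda(2|\Delta|/\theta)^\beta$, while $|\Delta|\le26\sqrt{\lambda v/m}$. Thus $|\Delta|^{2-\beta}\le1352\,\Lambda\lambda/(\theta^\beta m)$.
\end{proof}

Let $N_{j+1}\le n<N_{j+2}$ with $j\ge0$, and take $n'=N_j$. Since $N_{i+1}\le(1+\tau/4)N_i$ for all $i$, we have $n'\ge(1-\tau)n$ and $n'\ge n/2$. It follows that $m_j\ge\tau n/64$. Moreover $\lambda_j\le2\log(n/\varepsilon)$, and
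\[
1-a_j\le\sum_{i>j}w_i\le\frac1{N_{j+1}}\le\frac2n .
\]
Apply Lemma \ref{lem_ada} with $\theta/3$ twice, conditionally on the earlier observations: first to compare $h_j'$ with $h_j$, then to compare $g_j$ with $h_j'$. Mixing with $\nu$ adds at most $1-a_j$ to the risk. As $(1+\theta/3)^2\le1+\theta$, this proves \eqref{eq_ada}.

If $n<N_1$, then $n\le22/\tau$, and \eqref{eq_ada} holds trivially with $n'=n$ when $C$ is large enough. \qed

\section{Applications}\label{app_appl}

\subsection{Proof of Corollary \ref{cor_vc}}

We use two classical results. The one-inclusion graph rule $\cA_1$ satisfies $r_n(\cA_1)\le d/(n+1)$ whenever some $h\in\cH$ has zero risk \cite{HLW};\ it is extended arbitrarily to samples that $\cH$ cannot fit. Empirical risk minimization $\cA_2$ satisfies $r_n(\cA_2)\le\risk_\cH+C\sqrt{d/n}$ for all $P$ \cite[Section 3]{BBL}.

Let $\cA$ train both rules on the first $\lfloor n/2\rfloor$ observations, and keep the predictor with the smaller total loss on the remaining $M\ge n/2$. Denote the two predictors by $t_1,t_2$ and their total losses by $S_1,S_2$. The selected predictor $t$ satisfies
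\[
\sqrt{M\risk(t)}\le\min_i\sqrt{M\risk(t_i)}+\sum_{i=1}^2\bigl|\sqrt{S_i}-\sqrt{M\risk(t_i)}\bigr| .
\]
By Lemma \ref{lem_root} and Minkowski's inequality,
\[
\sqrt{r_n(\cA)}\le\min_i\sqrt{r_{\lfloor n/2\rfloor}(\cA_i)}+\frac{2}{\sqrt M}.
\]
Apply Theorem \ref{thm_fin} to $\cA$ with $k=2$ and $\tau=\frac12$, and square the result. This gives the first two bounds; for $n\le3$ they are trivial.

For the last statement, the assumed bound implies $\sqrt{r_n}\le\sqrt{\risk_\cH}+(C_0/2+\sqrt{C_0})\sqrt{d/n}$. Theorem \ref{thm_fin} preserves an inequality of this form, up to the value of the constant. \qed

\subsection{Proof of Corollary \ref{cor_huber}}

Hypothesis \textbf{(Mir)} holds with $\varepsilon=\frac12$, which gives monotonicity. To check \textbf{(Mar)}, we follow the argument of \cite{Maillard}. The conditional Huber risk is convex in $u$. Its derivative is absolutely continuous, with derivative $\Prob(|Y-u|\le c\mid X)$, which is at least $\eta$ when $|u-s(X)|\le c/2$. The conditional excess risk of $u$ is therefore at least $\frac\eta2(u-s(X))^2$ on that interval, and at least $\frac{\eta c}4|u-s(X)|$ outside it. Since $|u-s(X)|\le2b$,
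\[
\E\int(u-s(X))^2\,t(X,du)\le\frac2\eta\max\Bigl(1,\frac{4b}c\Bigr)\mathcal{E}(t).
\]
The loss $\ell$ is $\frac1{2b}$-Lipschitz in $u$, so $v(t,s)\le\eta^{-1}\max(c/b,4)\,e(t)$. Thus \textbf{(Mar)} holds with $\beta=1$ and $\Lambda=4\eta^{-1}\max(c/b,4)$. Multiplying \eqref{eq_ada} by $2cb$ gives the result. \qed

\section{Proof of Theorem \ref{thm_price}}\label{app_price}

\paragraph{Construction.}
For each $N\ge16$, let $F_N$ be a finite field with at least $128N^3$ elements. Let $\cX$ be the disjoint union of the sets $\cX_N=F_N^2$.

The rule $\cA$ is as follows. Suppose that the first observation lies in $\cX_N$, and that the sample contains $N+1$ points of $\cX_N$ with label $1$ and distinct abscissae. Then $\cA$ takes the first such points, interpolates them by a polynomial of degree at most $N$, and predicts $1$ exactly on its graph. In all other cases it predicts $0$ everywhere.

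For a polynomial $\pi$ over $F_N$ of degree at most $N$, and for $|\delta|\le\frac14$, define the law $P_{\pi,\delta}$ of $((U,V),Y)$ as follows. The abscissa $U$ is uniform on $F_N$. With probability $\frac12$, $V=\pi(U)$ and $Y$ is Bernoulli with mean $\frac12-\delta$. Otherwise, $V$ is uniform on $F_N\setminus\{\pi(U)\}$ and $Y=0$. Let also $Q_\delta$ be the law under which $(U,V)$ is uniform on $\cX_N$ and $Y$ is an independent Bernoulli variable with mean $\frac14-\frac\delta2$.

\paragraph{The excess risk is small at sample size $N$.}
Take $\delta=N^{-1/2}$. Under both $Q_\delta$ and $P_{\pi,\delta}$, the zero classifier is optimal and $\risk^*=\frac14-\frac\delta2$. Inequality \eqref{eq_hyp_price} applies to $Q_\delta$, under which $\cA$ outputs zero on samples of size at most $N$. Hence
\[
r_N(\cM,Q_\delta)-\risk^*\le C_0N^{-\frac12-\alpha}.
\]

Draw $\pi$ uniformly at random. Its values at $N+1$ distinct points are independent and uniform. So $N+1$ observations from $P_{\pi,\delta}$ and $N+1$ observations from $Q_\delta$ have the same law, conditionally on their abscissae being distinct. This event has the same probability under both laws, and it is at least $1-1/N$.

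The quantity $r_N$ is the expectation of a $[0,1]$-valued function of $N+1$ observations. Therefore some $\pi$ satisfies
\[
r_N(\cM,P_{\pi,\delta})-\risk^*\le C_0N^{-\frac12-\alpha}+\frac1N\le2C_0N^{-\frac12-\alpha}.
\]
Fix this $\pi$. Let $L=\lceil16C_0\rceil$ and $n=LN$. By monotonicity, the same bound holds at sample size $n$.

\paragraph{Change of measure.}
Let $\hat\mu\in[0,1]$ be the probability that $\cM(D_n)$ predicts $1$ at a uniform point of the graph of $\pi$. Under $P_{\pi,\delta}$, the excess risk of $\cM(D_n)$ is at least $\delta\hat\mu$. Thus $\E_\delta[\hat\mu]\le2C_0N^{-\alpha}$.

Let $\zeta=\sqrt{\alpha\log N/(12n)}$, which is at most $\frac14$ for large $N$. Then
\[
\chi^2(P_{\pi,-\zeta}\,\|\,P_{\pi,\delta})=\frac{(\zeta+\delta)^2}{2(\frac14-\delta^2)}\le6\zeta^2+6\delta^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\E_{-\zeta}[\hat\mu]^2\le\E_\delta[\hat\mu]\exp(6n\zeta^2+6n\delta^2)\le2C_0\exp(6L)\,N^{-\alpha/2},
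\]
which is at most $\frac14$ for large $N$. Under $P_{\pi,-\zeta}$, the optimal classifier is the indicator of the graph of $\pi$, and the excess risk of $\cM(D_n)$ is at least $\zeta(1-\hat\mu)$. Its expectation is therefore at least $\zeta/2$.

\paragraph{Comparison with $\cA$.}
We have $n'\ge16N$. Under $P_{\pi,-\zeta}$, each label equals $1$ with probability at least $\frac14$, and all points with label $1$ lie on the graph of $\pi$. By Chernoff's bound, the first $16N$ observations include at least $N+1$ such points with probability at least $1-\exp(-N)$. Their abscissae are distinct with probability at least $1-1/N$. So $\cA(D_{n'})$ is optimal with probability at least $1-2/N$, and
\[
r_n(\cM,P_{\pi,-\zeta})-r_{n'}(\cA,P_{\pi,-\zeta})\ge\frac\zeta2-\frac2N .
\]
Multiplying by $\sqrt{n/\log n}$ and letting $N\to\infty$ proves the theorem. \qed

\end{document}
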